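\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Normal structure and asymptotically nonexpansive mappings]
{Kirk's fixed point theorem fails for asymptotically nonexpansive mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Asymptotically nonexpansive mapping, normal structure, weak fixed point property, uniform convexity in every direction, renorming, nonlinear semigroup}
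\subjclass[2020]{Primary: 47H10; 47H09. Secondary: 46B03; 46B20; 47H20}

\begin{abstract}
We construct an equivalent norm on $L^1[0,1]$ with normal structure, and a self-mapping $T$ of a weakly compact convex set which is asymptotically nonexpansive in this norm and has no fixed point. This gives a negative answer to the long-standing question whether Kirk's fixed point theorem for weakly compact convex sets extends to asymptotically nonexpansive mappings. It also shows that the weak fixed point property for nonexpansive mappings does not imply the one for asymptotically nonexpansive mappings. The norm is uniformly convex in every direction, locally uniformly convex and arbitrarily close to the usual one. The Lipschitz constant of $T^n$ is at most $1+\ve_n$, where the numbers $\ve_n>0$ may be prescribed arbitrarily. This is optimal, since a single nonexpansive iterate forces a fixed point. Furthermore, we give counterexamples for continuous one-parameter semigroups and for affine mappings of weak$^*$ compact convex sets.
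\end{abstract}

\maketitle

\section{Introduction}

We start by recalling a classical question of metric fixed point theory. For background on the subject we refer to \cite{GKbook}. Let $(X,\|\cdot\|)$ be a Banach space and let $K\subset X$ be nonempty, convex and weakly compact. A mapping $T\colon K\to K$ is \emph{nonexpansive} if $\|Tx-Ty\|\le\|x-y\|$ for all $x,y\in K$. In 1965, Browder \cite{Browder} and G\"ohde \cite{Gohde} showed that such a mapping has a fixed point if $X$ is uniformly convex. Kirk \cite{Kirk65} found that much less is needed. It suffices that $X$ has \emph{normal structure}, i.e., that every bounded convex set $D\subset X$ with more than one point contains a point $x$ with
\begin{equation}\label{eq:ns}
\sup_{y\in D}\|x-y\|<\operatorname{diam}D.
\end{equation}
Some assumption on $X$ is necessary, as Alspach's example in $L^1[0,1]$ shows \cite{Alspach}.

In 1972, Goebel and Kirk \cite{GK72} introduced \emph{asymptotically nonexpansive} mappings, which are defined by
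\begin{equation}\label{eq:an}
\|T^nx-T^ny\|\le k_n\|x-y\|,\quad x,y\in K,\ n\in\N,\qquad\text{where }\lim_{n\to\infty}k_n=1,
\end{equation}
and extended the Browder--G\"ohde theorem to them. This leads to the following two questions.
\begin{enumerate}
\item[(Q1)] If $X$ has normal structure, does every asymptotically nonexpansive self-mapping of a weakly compact convex subset of $X$ have a fixed point?
\item[(Q2)] More generally, does this hold whenever $X$ has the \emph{weak fixed point property}, i.e., whenever it holds for nonexpansive mappings?
\end{enumerate}
See \cite{KimXu}, \cite{LiSims} for discussions of the first question, and \cite{KMS}, \cite{Wisnicki}, \cite{DBL} for the second one and its variants.

One line of work gives positive answers under uniform versions of the geometric assumptions. Fixed points exist if the characteristic of convexity of $X$ is less than one \cite{Kirk74}, if $X$ is nearly uniformly convex \cite{Xu}, if $X$ satisfies the uniform Opial condition \cite{LTX}, or if $X$ has uniform normal structure \cite{KimXu}, \cite{LiSims}. Further results, also for wider classes of mappings, can be found in \cite{DBL} and \cite{BdS}.

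A second approach passes to an ultrapower of $X$, where the sequence $(T^n)$ induces a nonexpansive mapping \cite{KMS}. In this way Wi\'snicki \cite{Wisnicki} proved that the \emph{super} fixed point properties for the two classes of mappings are equivalent. Combined with the recent theorem that all reflexive spaces have the fixed point property for nonexpansive mappings \cite{OpenAI}, this covers all superreflexive spaces. Normal structure, however, does not pass to ultrapowers.

The main result of this paper is that the answer to (Q1), and hence to (Q2), is negative. Given any numbers $\ve_n>0$, we construct in Theorem \ref{thm:main} an equivalent norm on $L^1[0,1]$ with normal structure, and a fixed point free self-mapping $T$ of a weakly compact convex set, such that the inequality in \eqref{eq:an} holds in the new norm with
\[
k_n=1+\ve_n .
\]
In particular, no assumption on the speed of convergence of $(k_n)$ restores Kirk's theorem. Our norm is moreover uniformly convex in every direction and locally uniformly convex. So uniform convexity in the Goebel--Kirk theorem cannot be replaced by these two properties, even if the domain is weakly compact. We also obtain counterexamples, after renorming, in every separable space containing $L^1[0,1]$ (Corollary \ref{cor:super}), for one-parameter semigroups (Theorem \ref{thm:semigroup}), and for affine mappings of weak$^*$ compact sets (Theorem \ref{thm:weakstar}).

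The two ingredients of the construction are classical. The mapping is the variant of Alspach's isometry due to Schechtman \cite{Schechtman}. The norm is obtained by Zizler's method of adding a weak Hilbertian norm (\cite{Zizler}, see also \cite{DJS}), together with terms of the kind used in Kadec's locally uniformly convex renorming (see \cite[Chapter II]{DGZ}). By Kirk's theorem, the mapping cannot remain nonexpansive after such a renorming. The new observation is that the differences $T^nf-T^ng$ lie in the kernels of more and more of the finite rank operators from which the norm is built, regardless of $f$ and $g$. We arrange that the new norm dominates the old one everywhere and almost coincides with it on these kernels. This yields \eqref{eq:an}.

We point out that our spaces are not reflexive. We do not settle whether \cite{OpenAI} extends to asymptotically nonexpansive mappings, nor the variant of (Q2) in which all bounded closed convex subsets of $X$ are assumed to have the fixed point property for nonexpansive mappings.

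The rest of the paper is structured as follows. Section \ref{sec:setup} fixes the notation and the standing hypothesis. In Section \ref{sec:renorm} we define the new norm and estimate Lipschitz constants with respect to it. Section \ref{sec:examples} contains the counterexamples, and in Section \ref{sec:sharp} we show that their Lipschitz constants cannot be improved. Appendix \ref{app} provides proofs of the known facts on normal structure which we use.

\section{Definitions and setup}\label{sec:setup}

All Banach spaces are real and $\N=\{1,2,\dots\}$. The original norm of a space $X$ is denoted by $\|\cdot\|$, and equivalent norms are denoted by $N$. For $K\subset X$ and $S\colon K\to X$, we write $\Lip(S)$ for the Lipschitz constant of $S$ with respect to $\|\cdot\|$, and $\Lip_N(S)$ for the one with respect to $N$. For a seminorm $p$ on $X$ we set
\[
Q_p(x,y):=2p(x)^2+2p(y)^2-p(x+y)^2,\quad x,y\in X.
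\]
By the triangle inequality,
\begin{equation}\label{eq:Q}
Q_p(x,y)\ge\big(p(x)-p(y)\big)^2 .
\end{equation}
If $p$ comes from a positive semidefinite symmetric bilinear form, then $Q_p(x,y)=p(x-y)^2$.

\begin{definition}
A norm $N$ on $X$ is called
\begin{enumerate}
\item[(i)] \emph{uniformly convex in every direction (UCED)} if, for every $z\neq0$ and every $\ve>0$, there is $\delta>0$ such that $N(\frac{x+y}2)\le1-\delta$ whenever $N(x),N(y)\le1$ and $x-y=\lambda z$ with $|\lambda|\ge\ve$;
\item[(ii)] \emph{locally uniformly convex (LUR)} if $Q_N(x,x_m)\to0$ implies $N(x_m-x)\to0$, for all $x\in X$ and all sequences $(x_m)\subset X$.
\end{enumerate}
\end{definition}

In Section \ref{sec:renorm} we work under the following assumption.

\begin{hypothesis}\label{hyp}
There are linear operators $P_j\colon X\to X$, $j\in\N$, such that
\begin{enumerate}
\item each $P_j$ has finite rank and $\|P_j\|\le1$,
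\item $\lim_{j\to\infty}\|P_jx-x\|=0$ for every $x\in X$.
\end{enumerate}
\end{hypothesis}

\begin{remark}\label{rem:L1}
Let $(\Omega,\mathcal F,\P)$ be a probability space and $X=L^1(\Omega)$.
\begin{enumerate}
\item[a)] Suppose that $\mathcal F$ is generated by an increasing sequence of finite $\sigma$-algebras $\mathcal F_j$. By the martingale convergence theorem, Hypothesis \ref{hyp} holds with $P_j:=\E[\,\cdot\,|\mathcal F_j]$. If in addition $\P$ has no atoms, then $X$ is isometrically isomorphic to $L^1[0,1]$.
\item[b)] The set
\begin{equation}\label{eq:K}
K(\Omega):=\big\{f\in L^1(\Omega)\colon 0\le f\le1,\ \E f=\tfrac12\big\}
\end{equation}
is convex and weakly compact. Indeed, it is a bounded closed convex subset of $L^2(\Omega)$, and the inclusion $L^2(\Omega)\subset L^1(\Omega)$ is continuous for the weak topologies.
\end{enumerate}
\end{remark}

\section{Nonexpansive mappings on renormed Banach spaces}\label{sec:renorm}

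Assume Hypothesis \ref{hyp} and fix numbers
\begin{equation}\label{eq:c}
c_j>0,\quad j\in\N,\qquad\text{with}\quad c_0:=1-\sum_{j=1}^\infty c_j>0 .
\end{equation}
On each of the finite dimensional spaces $P_jX$ we choose a Euclidean norm $|\cdot|_j$ with $|\cdot|_j\le\|\cdot\|$. For $x\in X$ we define
\[
p_j(x):=\|x-P_jx\|+\|P_jx\|,\qquad h(x)^2:=\sum_{j=1}^\infty c_j|P_jx|_j^2,
\]
and
\begin{equation}\label{eq:N}
N(x)^2:=c_0\|x\|^2+\sum_{j=1}^\infty c_j\,p_j(x)^2+h(x)^2 .
\end{equation}
By Hypothesis \ref{hyp}(2), $h(x)=0$ only if $x=0$, so $h$ is a norm.

\begin{theorem}\label{thm:renorm}
The function $N$ is an equivalent norm on $X$ with the following properties.
\begin{enumerate}
\item[(a)] For all $x\in X$,
\begin{equation}\label{eq:bounds}
\|x\|\le N(x)\le\|x\|+5\sum_{j=1}^\infty c_j\|P_jx\| .
\end{equation}
\item[(b)] $N$ is UCED and LUR, and $(X,N)$ has normal structure.
\item[(c)] If $K\subset X$ and $S\colon K\to X$ satisfies $\Lip(S)\le1$, then
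\begin{equation}\label{eq:lip}
\Lip_N(S)\le1+5\sum_{j=1}^\infty c_j\Lip(P_jS).
\end{equation}
\item[(d)] If $X$ is a dual space and all $P_j$ are weak$^*$ continuous, then $N$ is weak$^*$ lower semicontinuous.
\end{enumerate}
\end{theorem}

\begin{proof}
(a): We have $\|x\|\le p_j(x)\le\|x\|+2\|P_jx\|$ and $|P_jx|_j\le\|P_jx\|\le\|x\|$. Therefore,
\[
\|x\|^2\le p_j(x)^2+|P_jx|_j^2\le\|x\|^2+4\|x\|\|P_jx\|+5\|P_jx\|^2\le\|x\|^2+9\|x\|\|P_jx\| .
\]
Put $s:=\sum_{j\ge1}c_j\|P_jx\|$. Since $\sum_{j\ge0}c_j=1$, it follows that
\[
\|x\|^2\le N(x)^2\le\|x\|^2+9\|x\|s\le(\|x\|+5s)^2,
\]
which is \eqref{eq:bounds}. As an $\ell^2$-sum of seminorms, $N$ is a seminorm, and by \eqref{eq:bounds} it is an equivalent norm.

(b): By \eqref{eq:Q} and the parallelogram identity for $h$, we have for all $x,y\in X$
\begin{equation}\label{eq:convex}
Q_N(x,y)\ge\sum_{j=1}^\infty c_j\big(p_j(x)-p_j(y)\big)^2+h(x-y)^2 .
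\end{equation}
Hence $N$ is UCED and has normal structure by Lemma \ref{lem:uced}. Now suppose that $Q_N(x,x_m)\to0$ and fix $j\in\N$. By \eqref{eq:convex}, $p_j(x_m)\to p_j(x)$ and $|P_j(x_m-x)|_j\to0$. Since $P_jX$ is finite dimensional, the latter means that $\|P_jx_m-P_jx\|\to0$. Thus $\|x_m-P_jx_m\|\to\|x-P_jx\|$, and
\[
\limsup_{m\to\infty}\|x_m-x\|\le2\|x-P_jx\| .
\]
Letting $j\to\infty$, we see that $N$ is LUR.

(c): Let $x,y\in K$. The upper bound in \eqref{eq:bounds}, applied to $Sx-Sy$, gives
\[
N(Sx-Sy)\le\Big(1+5\sum_{j=1}^\infty c_j\Lip(P_jS)\Big)\|x-y\|,
\]
and $\|x-y\|\le N(x-y)$ by the lower bound.

(d): The dual norm $\|\cdot\|$ is weak$^*$ lower semicontinuous, hence so is each $p_j$. The functions $x\mapsto|P_jx|_j$ are weak$^*$ continuous, because $P_j$ has finite rank. So $N^2$ is the sum of a series of nonnegative weak$^*$ lower semicontinuous functions.
\end{proof}

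\begin{remark}
Let $T\colon K\to K$ be nonexpansive for $\|\cdot\|$. By \eqref{eq:lip} and dominated convergence, $T$ is asymptotically nonexpansive for $N$ as soon as
\begin{equation}\label{eq:escape}
\lim_{n\to\infty}\Lip(P_jT^n)=0\quad\text{for all }j\in\N .
\end{equation}
It therefore remains to find mappings without fixed points which satisfy \eqref{eq:escape}.
\end{remark}

\section{Examples of asymptotically nonexpansive mappings without fixed points}\label{sec:examples}

\subsection{Mappings of weakly compact convex subsets of $L^1$}\label{sec:L1}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $\ve_n>0$, $n\in\N$. Then there exist a norm $N$ on $L^1[0,1]$, a nonempty weakly compact convex set $K\subset L^1[0,1]$ and a mapping $T\colon K\to K$ such that:
\begin{enumerate}
\item[(i)] $\|f\|_1\le N(f)\le(1+\ve_1)\|f\|_1$ for all $f\in L^1[0,1]$.
\item[(ii)] $N$ is UCED and LUR. The space $(L^1[0,1],N)$ has normal structure and the weak fixed point property.
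\item[(iii)] $N(T^nf-T^ng)\le(1+\ve_n)N(f-g)$ for all $f,g\in K$ and $n\in\N$.
\item[(iv)] $T$ has no fixed point, and in fact no periodic point.
\end{enumerate}
In particular, taking $\ve_n\to0$, the answers to \textup{(Q1)} and \textup{(Q2)} are negative.
\end{theorem}

\begin{proof}
Let $\Omega:=(0,1)^{\N}$, let $\P$ be the product of the Lebesgue measures, and let
\[
\sigma(\omega_1,\omega_2,\dots):=(\omega_2,\omega_3,\dots)
\]
be the shift. Let $\mathcal F_j$ be the finite $\sigma$-algebra generated by the first $j$ binary digits of each of $\omega_1,\dots,\omega_j$. These $\sigma$-algebras increase and generate the product $\sigma$-algebra. By Remark \ref{rem:L1} we may work in $X:=L^1(\Omega)$, Hypothesis \ref{hyp} holds with $P_j:=\E[\,\cdot\,|\mathcal F_j]$, and $K:=K(\Omega)$ is convex and weakly compact. Following \cite{Schechtman}, we define
\begin{equation}\label{eq:T}
(Tf)(\omega):=\one_{\{\omega_1<f(\sigma\omega)\}},\quad f\in K,\ \omega\in\Omega .
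\end{equation}
Since $\sigma$ preserves $\P$, the class of $Tf$ does not depend on the chosen version of $f$.

\medskip
\noindent\underline{Claim 1.} $T(K)\subset K$ and $\|Tf-Tg\|_1=\|f-g\|_1$ for all $f,g\in K$.

\smallskip
\noindent\underline{Claim 2.} $P_jT^nf=\frac12$ for all $f\in K$ and $1\le j<n$.

\medskip
\noindent\textit{Proof of Claim 1:} For $a,b\in[0,1]$ we have
\begin{equation}\label{eq:layer}
\int_0^1\one_{\{u<a\}}\,du=a,\qquad\int_0^1\big|\one_{\{u<a\}}-\one_{\{u<b\}}\big|\,du=|a-b| .
\end{equation}
The variable $\omega_1$ is uniformly distributed and independent of $\sigma\omega$, which has law $\P$. Integrating first in $\omega_1$, we obtain $\E[Tf]=\E f=\frac12$ and $\E|Tf-Tg|=\E|f-g|$.

\medskip
\noindent\textit{Proof of Claim 2:} If $g\in K$ takes only the values $0$ and $1$, then $Tg=g\circ\sigma$, because $0<\omega_1<1$. Since $Tf$ is such a function, induction gives
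\begin{equation}\label{eq:iterate}
T^nf=(Tf)\circ\sigma^{n-1},\quad n\in\N .
\end{equation}
So $T^nf$ depends only on $\omega_n,\omega_{n+1},\dots$. For $j<n$ it is therefore independent of $\mathcal F_j$, and $P_jT^nf=\E[T^nf]=\frac12$.

\medskip
Now let $N$ be the norm \eqref{eq:N} with
\begin{equation}\label{eq:cj}
c_j:=\tfrac15\,2^{-j}\min\{1,\ve_1,\dots,\ve_j\},\quad j\in\N .
\end{equation}
Then \eqref{eq:c} holds and $5\sum_{j\ge n}c_j\le\ve_n$ for all $n\in\N$. Assertions (i) and (ii) follow from Theorem \ref{thm:renorm}(a), (b) and Theorem \ref{thm:kirk}. By Claim 1, $\Lip(T^n)\le1$ and $\Lip(P_jT^n)\le1$ for all $j$, while $\Lip(P_jT^n)=0$ for $j<n$ by Claim 2. Hence \eqref{eq:lip} yields
\[
\Lip_N(T^n)\le1+5\sum_{j\ge n}c_j\le1+\ve_n,
\]
which is (iii). Finally, suppose that $T^mf=f$ for some $f\in K$ and $m\in\N$. Then $f=T^{rm}f$ for all $r\in\N$, so $P_jf=\frac12$ for all $j$ by Claim 2. Letting $j\to\infty$, we find that $f=\frac12$ a.e. This is impossible, since $T^mf$ takes only the values $0$ and $1$.
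\end{proof}

\begin{remark}
Let $\ve_n\to0$.
\begin{enumerate}
\item[(i)] Every nonempty closed convex subset of $K$ has the fixed point property for $N$-nonexpansive mappings. So the hereditary fixed point property of a set does not extend to asymptotically nonexpansive mappings either.
\item[(ii)] Since $K$ is bounded, $T$ is a continuous mapping of asymptotically nonexpansive type in the sense of \cite{Kirk74}, i.e.,
\[
\limsup_{n\to\infty}\,\sup_{g\in K}\big(N(T^nf-T^ng)-N(f-g)\big)\le0\quad\text{for all }f\in K.
\]
Thus the version of (Q1) for this larger class, which is the one considered in \cite{LiSims}, has a negative answer as well.
\end{enumerate}
\end{remark}

The example carries over to larger spaces, such as $C[0,1]$. No approximation property is needed for this.

\begin{corollary}\label{cor:super}
Let $Z$ be a separable Banach space containing an isomorphic copy of $L^1[0,1]$, and let $\ve_n>0$, $n\in\N$. Then $Z$ has an equivalent UCED norm $N$ with normal structure, for which there is a fixed point free self-mapping $T$ of a weakly compact convex set with $\Lip_N(T^n)\le1+\ve_n$ for all $n\in\N$.
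\end{corollary}

\begin{proof}
Let $\Omega$, $K$, $T$, $P_j$ and $c_j$ be as in the proof of Theorem \ref{thm:main}. We regard $L^1(\Omega)$ as a subspace of $Z$ and choose $M$ such that $\|f\|_1\le M\|f\|_Z$ on it. Then
\[
\|z\|:=\inf\big\{\|f\|_1+M\|z-f\|_Z\colon f\in L^1(\Omega)\big\}
\]
is an equivalent norm on $Z$ which coincides with $\|\cdot\|_1$ on $L^1(\Omega)$.

Let $Y_n$ be the closed subspace of all $f\in L^1(\Omega)$ with $\E f=0$ which depend only on $\omega_n,\omega_{n+1},\dots$. These subspaces decrease. Their intersection is $\{0\}$, because $P_j$ vanishes on $Y_{j+1}$. Since $Z/Y_j$ is separable, there are functionals $\varphi_{j,i}$, $i\in\N$, on $(Z,\|\cdot\|)$ of norm at most one whose common kernel is $Y_j$. Hence
\[
h(z)^2:=\sum_{j,i=1}^\infty c_j2^{-i}\varphi_{j,i}(z)^2
\]
defines a Hilbertian norm, and $N(z)^2:=\|z\|^2+h(z)^2$ defines an equivalent norm on $Z$ with $Q_N(x,y)\ge h(x-y)^2$. By Lemma \ref{lem:uced}, $N$ is UCED and has normal structure. For $z\in Y_n$ we have $h(z)^2\le\sum_{j>n}c_j\|z\|^2\le\ve_n\|z\|^2$. By Claim 1 and \eqref{eq:iterate}, $T^nf-T^ng\in Y_n$ for all $f,g\in K$. Therefore,
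\[
N(T^nf-T^ng)\le(1+\ve_n)\|f-g\|_1\le(1+\ve_n)N(f-g).\qedhere
\]
\end{proof}

\subsection{Continuous semigroups on weakly compact convex subsets of $L^1$}

A family $(T_t)_{t\ge0}$ of self-mappings of $K$ is a \emph{continuous semigroup} if $T_0$ is the identity, $T_sT_t=T_{s+t}$ for all $s,t\ge0$, and $t\mapsto T_tf$ is norm continuous for every $f\in K$. To obtain an example in continuous time, we perform the operation \eqref{eq:T} at the times of a Poisson process.

\begin{theorem}\label{thm:semigroup}
Let $\ve\in(0,1]$. There exist an equivalent UCED and LUR norm $N$ on $L^1[0,1]$ with normal structure, and a continuous semigroup $(T_t)_{t\ge0}$ on a nonempty weakly compact convex set, such that
\[
\Lip_N(T_t)\le1+\ve e^{-t}\quad\text{for all }t\ge0,
\]
and none of the mappings $T_t$, $t>0$, has a fixed point.
\end{theorem}

\begin{proof}
Let $(\Omega,\mathcal F,\P)$ be the canonical space of the Poisson point process on $(0,\infty)\times(0,1)$ with Lebesgue intensity. We call $s$ the time and $u$ the mark of a point $(s,u)$. Almost surely, the times are distinct and only finitely many of them lie in any bounded interval. Let $\mathcal F_j$ be generated by the events $\{\omega\cap R\ne\emptyset\}$, where $R$ runs through the dyadic squares of side length $2^{-j}$ in $(0,j]\times(0,1]$. These finite $\sigma$-algebras increase. They generate $\mathcal F$, since the number of points in a dyadic square is the limit of the numbers of its occupied subsquares. So Remark \ref{rem:L1} applies, and we set $P_j:=\E[\,\cdot\,|\mathcal F_j]$ and $K:=K(\Omega)$.

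For $t\ge0$ let $\theta_t\omega:=\{(s-t,u)\colon(s,u)\in\omega,\ s>t\}$. Let $A_t$ be the event that there is a point with time in $(0,t]$, and on $A_t$ let $U_t$ be the mark of the last such point. Define
\[
T_tf:=\one_{A_t^c}\,f\circ\theta_t+\one_{A_t}\one_{\{U_t<f\circ\theta_t\}},\quad f\in K.
\]
The configuration $\theta_t\omega$ has law $\P$ and is independent of the points with time in $(0,t]$. Conditionally on the times of these points, their marks are uniformly distributed. Hence, by \eqref{eq:layer}, for every event $B$ which is determined by these times,
\begin{equation}\label{eq:B}
\E[\one_BT_tf]=\tfrac12\P(B),\qquad\E\big[\one_B|T_tf-T_tg|\big]=\P(B)\|f-g\|_1,\qquad f,g\in K.
\end{equation}
Taking $B=\Omega$, we see that $T_t$ maps $K$ isometrically into itself.

\medskip
\noindent\underline{Claim 1.} $(T_t)_{t\ge0}$ is a continuous semigroup.

\smallskip
\noindent\underline{Claim 2.} $\Lip(P_jT_t)\le e^{j-t}$ and $\|P_jT_tf-\frac12\|_1\le e^{j-t}$ for all $j\in\N$, $t\ge0$ and $f\in K$.

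\medskip
\noindent\textit{Proof of Claim 1:} If there is a point with time in $(s,s+t]$, then $(T_tf)\circ\theta_s=T_{s+t}f$. This value is $0$ or $1$, so it equals $T_sT_tf$. If there is no such point, then $(T_tf)\circ\theta_s=f\circ\theta_{s+t}$, and the points with time in $(0,s]$ are the same as those with time in $(0,s+t]$. So again $T_sT_tf=T_{s+t}f$.

If $f$ is $\mathcal F_j$-measurable, then $f\circ\theta_t\to f$ a.s.\ and boundedly as $t\downarrow0$, since a.s.\ no point lies on the boundary of a dyadic square. Such functions are dense in $L^1(\Omega)$ and composition with $\theta_t$ is an isometry. Hence $\|f\circ\theta_t-f\|_1\to0$ for all $f\in L^1(\Omega)$. For $f\in K$ and $s,t\ge0$ we conclude that
\[
\|T_{s+t}f-T_sf\|_1=\|T_tf-f\|_1\le\P(A_t)+\|f\circ\theta_t-f\|_1,
\]
which tends to zero as $t\downarrow0$, uniformly in $s$.

\medskip
\noindent\textit{Proof of Claim 2:} Both estimates are trivial for $t\le j$. For $t>j$, let $B$ be the event that there is a point with time in $(j,t]$, so that $\P(B^c)=e^{j-t}$. The function $\one_B(T_tf-\frac12)$ depends only on the points with time greater than $j$, and it has mean zero by \eqref{eq:B}. It is therefore annihilated by $P_j$, i.e.,
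\[
P_jT_tf-\tfrac12=P_j\big(\one_{B^c}(T_tf-\tfrac12)\big).
\]
This gives the second estimate. Together with \eqref{eq:B} for $B^c$, it also gives the first one.

\medskip
Let $N$ be the norm \eqref{eq:N} with $c_j:=\frac\ve5(2e)^{-j}$. By Theorem \ref{thm:renorm} it has the asserted geometric properties, and by Claim 2
\[
\Lip_N(T_t)\le1+5\sum_{j=1}^\infty c_je^{j-t}=1+\ve e^{-t}.
\]
Suppose that $T_tf=f$ for some $t>0$. Then $f=T_{nt}f$ for all $n\in\N$. By Claim 2, $P_jf=\frac12$ for all $j$, hence $f=\frac12$ a.e. But $T_tf\in\{0,1\}$ on $A_t$ and $\P(A_t)>0$, a contradiction.
\end{proof}

\subsection{Affine mappings of weak$^*$ compact convex subsets of $\ell^1$}

A continuous affine self-mapping of a weakly compact convex set is weakly continuous and thus has a fixed point. For the weak$^*$ version of Kirk's theorem, even affine counterexamples exist. Let $S:=\N\cup\{\infty\}$ be the one-point compactification of $\N$, so that $C(S)=c$ and $c^*=\ell^1(S)$.

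\begin{theorem}\label{thm:weakstar}
Let $\ve_n>0$, $n\in\N$. There is an equivalent weak$^*$ lower semicontinuous norm $N$ on $c^*$ which is UCED and LUR and has the following properties.
\begin{enumerate}
\item[(i)] Every $N$-nonexpansive self-mapping of a nonempty weak$^*$ compact convex set has a fixed point.
\item[(ii)] There is a fixed point free affine self-mapping $T$ of a nonempty weak$^*$ compact convex set with $\Lip_N(T^n)\le1+\ve_n$ for all $n\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\pi_j\colon S\to S$ by $\pi_j(i):=i$ for $i\le j$ and $\pi_j(i):=\infty$ otherwise, and let $P_j\mu$ be the image of the signed measure $\mu\in c^*$ under $\pi_j$. Then $P_j$ is a contraction of finite rank, and $\|P_j\mu-\mu\|\le2\sum_{j<i<\infty}|\mu(\{i\})|\to0$. Since $\pi_j$ is continuous, $P_j$ is weak$^*$ continuous. Let $N$ be given by \eqref{eq:N} and \eqref{eq:cj}. The properties of $N$ and assertion (i) follow from Theorem \ref{thm:renorm}(b), (d) and Theorem \ref{thm:kirk}.

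Let $K$ be the weak$^*$ compact convex set of all probability measures on $S$. We use the well-known shift on $K$, i.e., $T\mu$ is the image of $\mu$ under the map $\infty\mapsto1$, $i\mapsto i+1$ for $i\in\N$. This is an affine isometry, and $T^n\mu$ is concentrated on $\{i\in\N\colon i\ge n\}$. Since these sets have empty intersection, $T$ has no fixed point. Moreover, $P_jT^n\mu=\delta_\infty$ for all $\mu\in K$ and $j<n$. So \eqref{eq:lip} gives $\Lip_N(T^n)\le1+5\sum_{j\ge n}c_j\le1+\ve_n$.
\end{proof}

\section{Optimality of the Lipschitz constants}\label{sec:sharp}

If $\ve_n\to0$, then none of the numbers $\ve_n$ in Theorem \ref{thm:main} can be replaced by zero. This follows from a standard argument, and it leads to a complete description of the sequences $(k_n)$ in \eqref{eq:an} which force a fixed point.

\begin{proposition}
Let $k_n\ge1$, $n\in\N$, with $\lim_{n\to\infty}k_n=1$. Then the following are equivalent:
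\begin{enumerate}
\item[(a)] If $X$ is a strictly convex Banach space with normal structure, $K\subset X$ is nonempty, convex and weakly compact, and $T\colon K\to K$ satisfies $\Lip(T^n)\le k_n$ for all $n\in\N$, then $T$ has a fixed point.
\item[(b)] $k_m=1$ for some $m\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (b): If (b) fails, we apply Theorem \ref{thm:main} with $\ve_n:=k_n-1>0$. Since a UCED norm is strictly convex, (a) fails.

(b) $\Rightarrow$ (a): By Theorem \ref{thm:kirk}, the set $F$ of fixed points of the nonexpansive mapping $T^m$ is nonempty. It is closed and $T(F)\subset F$. It is also convex. Indeed, if $x,y\in F$ and $z$ lies on the segment between them, then $\|T^mz-x\|\le\|z-x\|$ and $\|T^mz-y\|\le\|z-y\|$, which by strict convexity implies $T^mz=z$. So $F$ is weakly compact. On $F$ we have $T=T^{1+rm}$ for all $r\in\N$. Letting $r\to\infty$, we see that $T$ is nonexpansive on $F$, and Theorem \ref{thm:kirk} yields a fixed point.
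\end{proof}

\appendix
\section{Some facts on normal structure}\label{app}

Both results in this appendix are known. The first one goes back to \cite{Zizler}, see also \cite{DJS}.

\begin{lemma}\label{lem:uced}
Let $N$ and $h$ be norms on $X$ such that $Q_N(x,y)\ge h(x-y)^2$ for all $x,y\in X$. Then $N$ is UCED and $(X,N)$ has normal structure.
\end{lemma}

\begin{proof}
The assumption can be written as
\begin{equation}\label{eq:mid}
N\Big(\frac{x+y}2\Big)^2\le\frac{N(x)^2+N(y)^2}2-\frac{h(x-y)^2}4 .
\end{equation}
If $N(x),N(y)\le1$ and $x-y=\lambda z$ with $z\ne0$ and $|\lambda|\ge\ve$, the right-hand side is at most $1-\ve^2h(z)^2/4$. So $N$ is UCED. Now let $D$ be a bounded convex set with $N$-diameter $d$, and let $a,b\in D$ be distinct. For $w\in D$ we apply \eqref{eq:mid} to $x=w-a$ and $y=w-b$, and obtain
\[
N\Big(w-\frac{a+b}2\Big)^2\le d^2-\frac{h(a-b)^2}4 .
\]
Hence the point $\frac{a+b}2$ satisfies \eqref{eq:ns}.
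\end{proof}

\begin{theorem}[Kirk \cite{Kirk65}, see also \cite{GKbook}]\label{thm:kirk}
Let $(X,N)$ be a Banach space with normal structure. Let $\tau$ be the weak topology of $X$, or a weak$^*$ topology for which $N$ is lower semicontinuous. If $K\subset X$ is nonempty, convex and $\tau$-compact, then every $N$-nonexpansive mapping $T\colon K\to K$ has a fixed point.
\end{theorem}

\begin{proof}
The set $K$ is bounded, and closed $N$-balls $B(x,r)$ are $\tau$-closed. By Zorn's lemma there is a minimal nonempty $\tau$-compact convex set $D\subset K$ with $T(D)\subset D$. The $\tau$-closed convex hull of $T(D)$ is contained in $D$ and invariant under $T$, so it equals $D$. Suppose that $D$ has more than one point. By normal structure there is $r<\operatorname{diam}D$ such that
\[
D':=\{x\in D\colon D\subset B(x,r)\}=D\cap\bigcap_{y\in D}B(y,r)
\]
is nonempty. This set is convex and $\tau$-compact. If $x\in D'$, then $T(D)\subset B(Tx,r)$, hence $D\subset B(Tx,r)$, i.e., $Tx\in D'$. By minimality $D'=D$, which contradicts $\operatorname{diam}D'\le r$. So $D$ consists of a single point, and this point is fixed by $T$.
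\end{proof}

\end{document}
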